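\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cHZ}{c_{\mathrm{HZ}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Hofer--Zehnder capacity of K\"ahler manifolds]{Hofer--Zehnder capacity of K\"ahler manifolds and of toric manifolds associated with graphs}
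\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a lower bound for the Hofer--Zehnder capacity of an arbitrary compact K\"ahler manifold, which adds up over the summands of the K\"ahler class and requires no symmetry.
As a consequence, we determine the capacity of the toric manifolds of all graph associahedra and nestohedra, and of wonderful models of subspace arrangements such as $\overline{M}_{0,n}$ with their natural K\"ahler forms.
\end{abstract}

\section{Introduction}
By a theorem of Delzant~\cite{Delzant}, a closed symplectic toric manifold can be recovered from its moment polytope~$P$. We denote it by $(M_P,\omega_P)$, normalized so that the area of the sphere over an edge of~$P$ is the lattice length of that edge. Every symplectic invariant of $M_P$ is thus a function of~$P$, and one would like to know which function it is.

A good testing ground is provided by the polytopes of Feichtner--Sturmfels~\cite{FS} and Postnikov~\cite{Postnikov}. A family $\cB$ of nonempty subsets of $[n+1]=\{1,\dots,n+1\}$ is a \emph{building set} if it includes every singleton, as well as the union of any two of its members that meet. Write $\Delta_I=\operatorname{conv}\{e_i\mid i\in I\}\subset\R^{n+1}$. For any weights $y_I>0$, the \emph{nestohedron}
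\begin{equation}\label{eq:nestohedron}
	P_{\cB,y}=\sum_{I\in\cB}y_I\Delta_I
\end{equation}
is a Delzant polytope in its affine span. The vertex sets of the connected induced subgraphs of a simple graph $G$ form a building set $\cB(G)$. Taking all weights equal to one gives the \emph{graph associahedron}~\cite{CD}, whose toric manifold we denote by $(M_G,\omega_G)$.

There are two classical ways to measure the size of a symplectic manifold. The Gromov width records the largest symplectic ball that it contains. Choi and Hwang~\cite{CH} computed it for $M_G$, and Ito~\cite{Ito} extended their formula to all smooth generalized permutohedra. The other measurement is dynamical. On a closed connected symplectic manifold $(M,\omega)$, call a smooth function $H$ \emph{admissible} if it attains its maximum and its minimum on nonempty open sets, and its Hamiltonian flow has no nonconstant periodic orbit of period at most one. The \emph{Hofer--Zehnder capacity}~\cite{HZ} is
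\begin{equation}
	\cHZ(M,\omega):=\sup\{\max H-\min H\mid \text{$H$ is admissible}\}.
\end{equation}

Few exact values of $\cHZ$ are known. Hofer and Viterbo~\cite{HV} treated projective spaces, Lu~\cite{Lu-pseudo} Grassmannians, and Loi, Mossa and Zuddas~\cite{LMZ} Hermitian symmetric spaces. Hwang and Suh~\cite{HS} gave a formula for monotone manifolds with a semifree Hamiltonian circle action whose extrema are isolated, and Caviedes Castro~\cite{Caviedes} gave one for coadjoint orbits of the unitary group. For toric manifolds there are estimates by Lu~\cite{Lu-toric} and Liu~\cite{Liu}. Upper bounds come from rational curves through two points. A lower bound calls for a Hamiltonian \emph{all} of whose periodic orbits are under control, and in the computations just listed that control is supplied by a group action.

In this paper, we obtain such Hamiltonians from holomorphic maps instead. The starting point is the following observation. The standard height function on a product of projective spaces or Grassmannians has no periodic orbit of period less than one, and this remains true after restriction to \emph{any} complex submanifold, although the restricted flow is in general quite different from the ambient one.

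Two numbers enter the resulting estimate. Let $E$ be a globally generated holomorphic vector bundle on a compact connected complex manifold~$X$. For $x,x'\in X$, set
\[
	r(E;x,x'):=\rk\bigl(H^0(X,E)\to E_x\oplus E_{x'}\bigr)-\rk E.
\]
The maximum $r(E)$ of this number is attained on a dense open subset of $X\times X$. For a nontrivial line bundle, $r(E)=1$. Next, let $\alpha$ be a K\"ahler class on a compact K\"ahler manifold $Y$, and let $\nu$ be the blow-up of two distinct points $p,p'\in Y$, with exceptional divisors $D,D'$. Set
\[
	\sigma(\alpha;p,p'):=\sup\{a+a'\mid a,a'>0,\ \text{$\nu^*\alpha-a[D]-a'[D']$ is K\"ahler}\}.
\]
This number is at least the Seshadri constant of $\alpha$ at~$p$.

\begin{theorem}\label{thm:main}
Let $(X,\omega)$ be a compact connected K\"ahler manifold and let $x,x'\in X$. Suppose that $[\omega]$ is written as a finite sum
\begin{equation}\label{eq:decomposition}
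	[\omega]=\sum_j y_j\,c_1(E_j)+\sum_k f_k^*\alpha_k+\eta .
\end{equation}
Here $y_j\geq0$, each $E_j$ is a globally generated vector bundle, each $f_k\colon X\to Y_k$ is a holomorphic map to a compact K\"ahler manifold with $f_k(x)\neq f_k(x')$, each $\alpha_k$ is a K\"ahler class on $Y_k$, and $\eta$ is nef. Then
\begin{equation}\label{eq:main}
	\cHZ(X,\omega)\geq\sum_j y_j\,r(E_j;x,x')+\sum_k\sigma\bigl(\alpha_k;f_k(x),f_k(x')\bigr).
\end{equation}
\end{theorem}

When the sum consists of the single term $\mathrm{id}^*[\omega]$, this is the estimate obtained by embedding two disjoint balls as in McDuff--Polterovich~\cite{MP}. The content of the theorem is that the contributions of different summands \emph{add}, even when each summand is a degenerate class. The sum can be arbitrarily large compared with the Gromov width, and it is often the exact value.

To make this precise, suppose that $X$ admits a birational morphism onto a product of projective spaces. Let $\ell\in H_2(X,\Z)$ be the class of the lift of a general rational curve of multidegree $(1,\dots,1)$.

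\begin{theorem}\label{thm:exact}
Let $X$ be a projective manifold with a birational morphism onto $\PP^{n_1}\times\dots\times\PP^{n_m}$, and let $\omega$ be a K\"ahler form on~$X$. Suppose that $[\omega]=\sum_j y_jc_1(E_j)$, where $y_j\geq0$ and the $E_j$ are globally generated vector bundles with $r(E_j)=c_1(E_j)\cdot\ell$. Then
\[
	\cHZ(X,\omega)=\omega(\ell)=\sum_j y_j\,r(E_j).
\]
\end{theorem}

The hypothesis holds for bundles defined by suitable matrices of linear forms (Lemma~\ref{lem:linear}). In Section~\ref{sec:models}, we apply this to the wonderful models of De Concini and Procesi~\cite{DP}, which in general carry no holomorphic vector field, and to toric manifolds built from matroids. For nestohedra the result reads as follows.

\begin{corollary}\label{cor:nestohedra}
For the polytope $P=P_{\cB,y}$ in~\eqref{eq:nestohedron},
\[
	\cHZ(M_P,\omega_P)=\sum_{I\in\cB,\ |I|\geq2}y_I .
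\]
In particular, $\cHZ(M_G,\omega_G)$ is the number of connected induced subgraphs of $G$ with at least two vertices.
\end{corollary}

By~\cite{Ito}, the Gromov width of $M_P$ is the least positive weight of a cut in the weighted hypergraph~$\cB$. The Hofer--Zehnder capacity turns out to be the total weight of the hyperedges with at least two elements.

\begin{example}
The complete graph, the path, the cycle and the star on $n+1$ vertices give
\begin{alignat*}{2}
	&\cHZ(M_{K_{n+1}})&&=2^{n+1}-n-2,\\
	&\cHZ(M_{P_{n+1}})&&=\frac{n(n+1)}{2},\\
	&\cHZ(M_{C_{n+1}})&&=n^2,\\
	&\cHZ(M_{K_{1,n}})&&=2^n-1.
\end{alignat*}
For $K_3$ the value is $4$, whereas the moment maps of circle subgroups of the torus only give the lower bound~$3$.
\end{example}

\begin{corollary}
If $G'$ is a subgraph of $G$, then $\cHZ(M_{G'},\omega_{G'})\leq\cHZ(M_G,\omega_G)$, with equality exactly when $G'$ contains every edge of~$G$.
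\end{corollary}
\begin{proof}
We have $\cB(G')\subset\cB(G)$. An edge of $G$ missing from $G'$ belongs to $\cB(G)\setminus\cB(G')$. If no edge is missing, the two building sets differ only in singletons.
\end{proof}

For a general Delzant polytope, Theorem~\ref{thm:main} bounds the capacity by a real version of the Minkowski length of~\cite{SS}.

\begin{corollary}\label{cor:Minkowski}
If a Delzant polytope is a Minkowski sum $P=\sum_j y_jQ_j$, where $y_j>0$ and the $Q_j$ are lattice polytopes of positive dimension, then $\cHZ(M_P,\omega_P)\geq\sum_j y_j$.
\end{corollary}

\begin{remark}
We do not obtain a formula valid for every Delzant polytope, either for the Hofer--Zehnder capacity or for the Gromov width. Remark~\ref{rem:Hirzebruch} shows that our lower bound depends on the complex structure and is not always attained.
\end{remark}

\section{Estimation of the Hofer--Zehnder capacity}\label{sec:estimate}
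This section contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:exact}. The main point is to replace the absence of fast orbits by the inequality~\eqref{eq:pair}, which concerns all loops. Unlike the flow itself, this inequality behaves well under sums and holomorphic maps. Bounding periods by Wirtinger's inequality is classical; see Yorke~\cite{Yorke} and~\cite{HZ}.

\subsection{Lower bound}
Let $(X,J)$ be a complex manifold. For a smooth closed semipositive $(1,1)$-form $\theta$, write $|v|_\theta^2:=\theta(v,Jv)$. We call $(\theta,h)$ a \emph{Wirtinger pair} if $h\colon X\to\R$ is smooth and
\begin{equation}\label{eq:pair}
	\left|\int_0^1 dh(J\dot\gamma)\,dt\right|\leq\int_0^1|\dot\gamma|_\theta^2\,dt
\end{equation}
for every smooth loop $\gamma\colon\R/\Z\to X$. The definition immediately gives three properties.
\begin{itemize}
	\item A linear combination of Wirtinger pairs with nonnegative coefficients is a Wirtinger pair.
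	\item The pullback of a Wirtinger pair by a holomorphic map is a Wirtinger pair.
	\item $(\theta,0)$ is a Wirtinger pair for every closed semipositive $\theta$.
\end{itemize}

\begin{lemma}\label{lem:slow}
Let $(\theta,h)$ be a Wirtinger pair on a compact connected complex manifold~$X$, with $\theta$ K\"ahler. Then $\cHZ(X,\theta)\geq\max h-\min h$.
\end{lemma}
\begin{proof}
The Hamiltonian vector field $\xi$, defined by $\theta(\xi,\cdot)=-dh$, satisfies $dh(J\xi)=-|\xi|_\theta^2$. Let $u$ be a nonconstant orbit of period~$T>0$ and put $\gamma(t)=u(Tt)$. Then $\dot\gamma=T\xi$, so~\eqref{eq:pair} becomes
\[
	T\int_0^1|\xi(\gamma(t))|_\theta^2\,dt\leq T^2\int_0^1|\xi(\gamma(t))|_\theta^2\,dt.
\]
Hence $T\geq1$.

We may assume that $h$ is nonconstant. Given a small $\varepsilon>0$, choose a smooth $\varphi\colon\R\to\R$ that is constant near $\min h$ and near $\max h$, with $0\leq\varphi'\leq1-\varepsilon$ and
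\[
	\varphi(\max h)-\varphi(\min h)\geq(1-2\varepsilon)(\max h-\min h).
\]
The Hamiltonian vector field of $\varphi\circ h$ is $\varphi'(h)\xi$, and $h$ is constant along its orbits. Its nonconstant periodic orbits therefore have period at least $1/(1-\varepsilon)$. So $\varphi\circ h$ is admissible, and we let $\varepsilon\to0$.
\end{proof}

Wirtinger pairs will be recognized by means of auxiliary maps. For a smooth map $\Phi$ from $X$ to a finite-dimensional Hermitian vector space, define a one-form by
\[
	\lambda_\Phi(v):=2\im\langle d\Phi(v),\Phi\rangle .
\]
If $\Phi\circ\gamma=\sum_q c_qe^{2\pi iqt}$, then
\[
	\int_\gamma\lambda_\Phi=4\pi\sum_q q\|c_q\|^2
	\quad\text{and}\quad
	\int_0^1\|d\Phi(\dot\gamma)\|^2dt=4\pi^2\sum_q q^2\|c_q\|^2.
\]
Since $|q|\leq q^2$, we get Wirtinger's inequality
\begin{equation}\label{eq:Wirtinger}
	\left|\int_\gamma\lambda_\Phi\right|\leq\frac1\pi\int_0^1\|d\Phi(\dot\gamma)\|^2\,dt .
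\end{equation}

Let $V$ be a Hermitian vector space. Identify the Grassmannian $\Gr(k,V)$ with the set of orthogonal projections $\Pi$ of rank~$k$, and equip $\operatorname{End}V$ with the inner product $\langle B,C\rangle=\tr(BC^*)$. A tangent vector at $\Pi$ has the form $v=B+B^*$ with $B=(1-\Pi)v\Pi$. The complex structure multiplies $B$ by~$i$, so that
\[
	Jv=i(v\Pi-\Pi v).
\]
The invariant K\"ahler form $\theta_{\Gr}$ for which lines have area one satisfies $|v|^2_{\theta_{\Gr}}=\frac1{2\pi}\|v\|^2$. It represents $c_1(S^\vee)$, where $S$ is the tautological subbundle.

\begin{lemma}\label{lem:Grassmannian}
Fix an orthogonal projection $A$ of $V$, and define
\[
	h_A(\Pi):=\tr(A\Pi),\qquad \Phi_A(\Pi):=A\Pi(1-A).
\]
Then
\begin{equation}\label{eq:Grassmannian}
	dh_A\circ J=-\lambda_{\Phi_A}
	\quad\text{and}\quad
	|v|^2_{\theta_{\Gr}}\geq\frac1\pi\|d\Phi_A(v)\|^2 .
\end{equation}
Consequently, $(\theta_{\Gr},h_A)$ is a Wirtinger pair.
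\end{lemma}
\begin{proof}
Write $\Phi=\Phi_A(\Pi)$. Then $\Pi A-A\Pi=\Phi^*-\Phi$ and $d\Phi_A(v)=Av(1-A)$. Since $\Phi^*=(1-A)\Phi^*A$, we have $\tr(v\Phi^*)=\langle d\Phi_A(v),\Phi\rangle$. As $v$ is Hermitian, $\tr(v\Phi)$ is the complex conjugate of this number. Therefore
\[
	dh_A(Jv)=i\tr\bigl(v(\Pi A-A\Pi)\bigr)=i\tr\bigl(v(\Phi^*-\Phi)\bigr)=-2\im\langle d\Phi_A(v),\Phi\rangle .
\]
The blocks $Av(1-A)$ and $(1-A)vA$ of $v$ are adjoint to each other, so $\|v\|^2\geq2\|d\Phi_A(v)\|^2$. This proves~\eqref{eq:Grassmannian}. The last assertion follows from~\eqref{eq:Wirtinger}.
\end{proof}

\begin{lemma}\label{lem:bundle}
Let $E$ be a globally generated vector bundle on a compact connected complex manifold $X$, and let $x,x'\in X$. There is a Wirtinger pair $(\theta,h)$ on $X$ with $[\theta]=c_1(E)$ and $h(x)-h(x')=r(E;x,x')$.
\end{lemma}
\begin{proof}
Let $V=H^0(X,E)^\vee$ and $k=\rk E$. Global generation embeds each dual fiber of $E$ in $V$. This defines a holomorphic map $f\colon X\to\Gr(k,V)$ with $f^*S^\vee\cong E$.

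Put $U=f(x)$ and $U'=f(x')$. The transpose of the evaluation map $H^0(X,E)\to E_x\oplus E_{x'}$ is the addition map $U\oplus U'\to V$. Hence
\[
	r(E;x,x')=\dim(U+U')-k=k-\dim(U\cap U').
\]
Choose complements $U_0$ and $U_0'$ of $U\cap U'$ in $U$ and in $U'$. The sum $U_0+U_0'+(U\cap U')$ is direct, so there is a Hermitian inner product on $V$ for which its three summands are orthogonal. Let $A$ be the orthogonal projection onto $U_0$. Then $h_A(U)=\dim U_0=r(E;x,x')$ and $h_A(U')=0$. Take $(\theta,h)=(f^*\theta_{\Gr},h_A\circ f)$.
\end{proof}

For the terms $f_k^*\alpha_k$, we glue the pair of Lemma~\ref{lem:Grassmannian} into small neighborhoods of two points. The modification of the K\"ahler form is the standard one relating Seshadri constants to balls; compare \cite{MP,WN}. What has to be checked is that~\eqref{eq:pair} survives the gluing.

\begin{lemma}\label{lem:Seshadri}
Let $\alpha$ be a K\"ahler class on a compact K\"ahler manifold $Y$, let $p\neq p'$ be points of~$Y$, and let $c<\sigma(\alpha;p,p')$. There is a Wirtinger pair $(\theta,h)$ on $Y$ with $[\theta]=\alpha$ and $h(p)-h(p')>c$.
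\end{lemma}
\begin{proof}
Let $d=\dim_\C Y$. Normalize $dd^c$ so that $dd^c\log(1+|z|^2)$ is the form $\theta_{\Gr}$ on $\C^d\subset\PP^d$. Choose $0<a<b$ and $0<a'<b'$ such that $a+a'>c$ and $\nu^*\alpha-b[D]-b'[D']$ is K\"ahler. Take disjoint coordinate balls with coordinates $z$ and $z'$, centered at $p$ and $p'$, and fix a K\"ahler form $\omega_0$ in the class~$\alpha$.

By the $dd^c$-lemma on the blow-up and the Poincar\'e--Lelong formula, there is a smooth function $\psi$ on $Y\setminus\{p,p'\}$ such that $\omega_0+dd^c\psi$ is K\"ahler there, with $\psi=b\log|z|^2+O(1)$ near $p$ and $\psi=b'\log|z'|^2+O(1)$ near~$p'$. On the ball around $p$, write $\omega_0=dd^cu_0$, and compare the strictly plurisubharmonic functions
\[
	u_0+\psi\quad\text{and}\quad a\log|z|^2+|z|^2-C .
\]
For large $C$, the first exceeds the second by more than one near a fixed small sphere around~$p$. Since $a<b$, the second exceeds the first by more than one close to~$p$. Inside the sphere, replace $u_0+\psi$ by the regularized maximum of the two functions \cite[Lemma~I.5.18]{Demailly}, and do the same at~$p'$. The form $\Theta:=\omega_0+dd^c\psi$ is still K\"ahler on $Y\setminus\{p,p'\}$, and for some $\rho>0$ we now have
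\[
	u_0+\psi=a\log|z|^2+|z|^2-C\qquad(0<|z|\leq\rho),
\]
with the analogous formula at~$p'$.

Let $\chi$ be a cutoff function that equals one for $|z|\leq\rho/2$ and is supported in $|z|<\rho$. Let $\chi'$ be such a function at~$p'$. For $\tau>0$, define
\begin{align*}
	\theta_\tau&:=\omega_0+dd^c\Bigl(\psi+a\chi\log\bigl(1+\tfrac{\tau^2}{|z|^2}\bigr)+a'\chi'\log\bigl(1+\tfrac{\tau^2}{|z'|^2}\bigr)\Bigr),\\
	h_\tau&:=a\chi\frac{\tau^2}{\tau^2+|z|^2}-a'\chi'\frac{\tau^2}{\tau^2+|z'|^2},\\
	\Phi_\tau&:=\Bigl(\sqrt a\,\chi\frac{\tau\bar z}{\tau^2+|z|^2},\ \sqrt{a'}\,\chi'\frac{\tau z'}{\tau^2+|z'|^2}\Bigr)\in\C^d\oplus\C^d .
\end{align*}
The logarithmic poles cancel, so $\theta_\tau$ is a smooth form on $Y$ in the class~$\alpha$. Moreover, $h_\tau(p)-h_\tau(p')=a+a'>c$. Put $\beta_\tau:=dh_\tau\circ J+\lambda_{\Phi_\tau}$.

Let $\iota(z)=[\tau:z]\in\PP^d$, and let $A$ be the projection onto the first coordinate axis of $\C^{d+1}$. On the ball $|z|\leq\rho/2$, we have
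\[
	\theta_\tau=a\,\iota^*\theta_{\Gr}+dd^c|z|^2,\qquad h_\tau=a\,h_A\circ\iota,\qquad \Phi_\tau=(\sqrt a\,\Phi_A\circ\iota,\,0).
\]
By~\eqref{eq:Grassmannian}, on this ball $\beta_\tau=0$ and
\[
	|v|^2_{\theta_\tau}\geq\tfrac1\pi\|d\Phi_\tau(v)\|^2+|v|^2_{dd^c|z|^2}.
\]
The same holds on $|z'|\leq\rho/2$, because conjugating $\Phi$ changes the sign of $\lambda_\Phi$. On the closure of the complement of these two balls, $\theta_\tau\to\Theta$, $h_\tau\to0$ and $\Phi_\tau\to0$ in $C^\infty$ as $\tau\to0$. Hence $\beta_\tau\to0$ in $C^1(Y)$, and there is a Riemannian metric $g$ on $Y$, independent of $\tau$, such that
\begin{equation}\label{eq:room}
	|v|^2_{\theta_\tau}\geq\frac1\pi\|d\Phi_\tau(v)\|^2+g(v,v)
\end{equation}
for all $v$ and all sufficiently small~$\tau$.

There is a constant $C_1$, depending only on $(Y,g)$, such that every one-form $\beta$ and every loop $\gamma$ of $g$-length $L$ satisfy
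\begin{equation}\label{eq:error}
	\left|\int_\gamma\beta\right|\leq C_1\|\beta\|_{C^1}L^2\leq C_1\|\beta\|_{C^1}\int_0^1g(\dot\gamma,\dot\gamma)\,dt .
\end{equation}
Indeed, this is clear when $L$ is bounded away from zero. A short loop lies in one of finitely many fixed convex charts. There we may subtract from $\beta$ the constant form $\beta(\gamma(0))$, which is exact, and the remainder has size $O(\|\beta\|_{C^1}L)$ along~$\gamma$.

Take $\tau$ so small that \eqref{eq:room} holds and $C_1\|\beta_\tau\|_{C^1}\leq1$. Since $dh_\tau\circ J=\beta_\tau-\lambda_{\Phi_\tau}$, the inequalities \eqref{eq:Wirtinger}, \eqref{eq:room} and~\eqref{eq:error} give~\eqref{eq:pair} for $(\theta_\tau,h_\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c$ be less than the right-hand side of~\eqref{eq:main}. Apply Lemma~\ref{lem:bundle} to each $E_j$ and multiply the resulting pair by $y_j$. Apply Lemma~\ref{lem:Seshadri} to each $\alpha_k$ and pull the resulting pair back by~$f_k$. With suitable choices in the latter lemma, the sum of all these pairs is a Wirtinger pair $(\theta,h)$ on $X$ with
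\[
	[\theta]=[\omega]-\eta\quad\text{and}\quad h(x)-h(x')>c .
\]
Let $0<\varepsilon<1$. Since $\eta$ is nef, the class $(1-\varepsilon)\eta+\varepsilon[\omega]$ contains a K\"ahler form~$\kappa$. Then $\omega':=(1-\varepsilon)\theta+\kappa$ is a K\"ahler form in the class $[\omega]$, and $(\omega',(1-\varepsilon)h)$ is a Wirtinger pair. By Moser's theorem, cohomologous K\"ahler forms are symplectomorphic. Lemma~\ref{lem:slow} therefore gives
\[
	\cHZ(X,\omega)=\cHZ(X,\omega')\geq(1-\varepsilon)c .
\]
Let $\varepsilon\to0$, and let $c$ tend to the right-hand side of~\eqref{eq:main}.
\end{proof}

\subsection{Upper bound}
We write $\GW^M_{\ell,3}$ for the three-point genus zero Gromov--Witten invariant in the class~$\ell$, and $[pt]$ for the cohomology class dual to a point. The following theorem goes back to Hofer--Viterbo~\cite{HV} and Liu--Tian~\cite{LT}.

\begin{theorem}[Lu~\cite{Lu-pseudo}; see also Usher~\cite{Usher}, Theorem~1.1]\label{thm:upper}
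Let $(M,\omega)$ be a closed connected symplectic manifold. If $\GW^M_{\ell,3}([pt],[pt],\zeta)\neq0$ for some $\ell\in H_2(M,\Z)$ and some rational cohomology class $\zeta$ of even degree, then $\cHZ(M,\omega)\leq\omega(\ell)$.
\end{theorem}

For the rest of this section, let
\[
	\mu\colon X\to N:=\PP(V_1)\times\dots\times\PP(V_m),\qquad \dim V_a=n_a+1\geq2,
\]
be a birational morphism from a projective manifold. Here $\PP(V_a)$ is the space of lines in $V_a$. Since $N$ is smooth, $\mu$ is an isomorphism over the complement of a closed subset $Z\subset N$ of codimension at least two.

Let $v,v'\in\bigoplus_aV_a$ be such that $v_a$ and $v_a'$ are linearly independent for every~$a$. They define a curve
\begin{equation}\label{eq:curve}
	u\colon\PP^1\to N,\qquad u(s:t)=\bigl([sv_a+tv'_a]\bigr)_{a=1}^m .
\end{equation}
The group $\prod_a\mathrm{GL}(V_a)$ acts transitively on $N$ and on the set of such pairs $(v,v')$. By Kleiman's theorem~\cite{Kleiman}, a general curve~\eqref{eq:curve} misses $Z$, and so lifts to a curve $\tilde u$ in~$X$. These lifts form a connected family, and $\ell$ is their homology class.

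\begin{proposition}\label{prop:upper}
For every K\"ahler form $\omega$ on $X$, we have $\cHZ(X,\omega)\leq\omega(\ell)$.
\end{proposition}
\begin{proof}
Take a curve~\eqref{eq:curve} and the points $q_1=(1:0)$, $q_2=(0:1)$, $q_3=(1:1)$ of $\PP^1$. Choose hyperplanes $\Lambda_a\subset\PP(V_a)$ containing $[v_a+v_a']$ but not $[v_a]$, and set $\Lambda=\prod_a\Lambda_a$. After translating all the data by a general group element, Kleiman's theorem lets us assume that $u$ misses $Z$ and that $\mu$ is transverse to~$\Lambda$.

Let $f\colon(C,c_1,c_2,c_3)\to X$ be a stable map of genus zero in the class $\ell$ with
\[
	f(c_1)=\tilde u(q_1),\qquad f(c_2)=\tilde u(q_2),\qquad f(c_3)\in\mu^{-1}(\Lambda).
\]
We claim that $f$ is $\tilde u$. The $a$th component of $\mu\circ f$ has degree one. It thus maps one irreducible component $C_a$ of $C$ isomorphically onto the line through $[v_a]$ and $[v_a']$, and contracts all the others. The marked points have the three distinct images $[v_a]$, $[v_a']$ and $[v_a+v_a']$. Hence the retraction of the tree $C$ onto $C_a$ sends the marked points to three distinct points.

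Only one component $C_0$ of a tree can have this property, so $C_a=C_0$ for all~$a$. Identifying the three points of $C_0$ with $q_1,q_2,q_3$, we get $\mu\circ f|_{C_0}=u$. The remaining components are contracted by $\mu\circ f$ to points of $u(\PP^1)$. They are also contracted by $f$, because $u$ misses~$Z$. Each connected branch attached to $C_0$ carries at most one marked point, so stability forces $C=C_0$. This proves the claim.

It remains to check transversality. We have
\[
	\tilde u^*TX\cong u^*TN\cong\bigoplus_a\bigl(\cO(2)\oplus\cO(1)^{\oplus(n_a-1)}\bigr).
\]
Thus $H^1(\tilde u^*TX(-q_1-q_2))=0$, so $\tilde u$ is unobstructed and evaluation at $q_1,q_2$ is a submersion at~$\tilde u$. The sections vanishing at $q_1$ and $q_2$ form an $m$-dimensional space, with one section tangent to the line in each factor. Their values at $q_3$ span a complement of the tangent space of~$\Lambda$. So $\tilde u$, which has no automorphisms, is a regular and transverse solution, and
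\[
	\GW^X_{\ell,3}\bigl([pt],[pt],\mu^*[\Lambda]\bigr)=1 .
\]
Now apply Theorem~\ref{thm:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Choose $(x,x')$ with $r(E_j;x,x')=r(E_j)$ for all~$j$. Theorem~\ref{thm:main} and Proposition~\ref{prop:upper} give
\[
	\omega(\ell)=\sum_jy_j\,r(E_j)\leq\cHZ(X,\omega)\leq\omega(\ell).\qedhere
\]
\end{proof}

\section{Wonderful models and nestohedra}\label{sec:models}
We first give a criterion for the hypothesis of Theorem~\ref{thm:exact} in terms of linear algebra. Matrices with one column lead to wonderful models and nestohedra. Matrices with several columns lead to matroid polytopes.

\subsection{Matrices of linear forms}
Let $\mu\colon X\to N=\prod_a\PP(V_a)$ be as above. Let $B(v)$ be an $e\times k$ matrix depending on $v\in\bigoplus_aV_a$, each of whose columns is a linear function of a single component~$v_a$.

\begin{lemma}\label{lem:linear}
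Suppose that the $e\times2k$ matrix $\bigl(B(v)\ B(v')\bigr)$ has rank $2k$ for some $v,v'$. Suppose also that the rational map $N\dashrightarrow\Gr(k,\C^e)$ given by the column span of $B$ induces a morphism $f\colon X\to\Gr(k,\C^e)$. Then $E:=f^*S^\vee$ is globally generated and
\[
	r(E)=c_1(E)\cdot\ell=k .
\]
\end{lemma}
\begin{proof}
The linear forms on $\C^e$ give sections that generate~$E$. The rank condition is open, so it holds for general $(v,v')$. Let $x,x'\in X$ be the points over such a pair. Then $f(x)+f(x')$ has dimension $2k$, so these sections already surject onto $E_x\oplus E_{x'}$. Hence $r(E)=k$.

Along the curve~\eqref{eq:curve}, the matrix $B(sv+tv')=sB(v)+tB(v')$ is injective for all $(s,t)\neq(0,0)$. Therefore $(f\circ\tilde u)^*S\cong\cO(-1)^{\oplus k}$, and $c_1(E)\cdot\ell=k$.
\end{proof}

\subsection{Wonderful models}
Let $V$ be a finite-dimensional complex vector space. Let $\cG$ be a finite family of linear subspaces of codimension at least two, with $\{0\}\in\cG$. Denote by $X_\cG$ the closure of the image of the rational map
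\[
	\PP(V)\dashrightarrow\prod_{W\in\cG}\PP(V/W).
\]
The projective wonderful models of De Concini and Procesi~\cite{DP} are smooth varieties of this form. For example, $X_\cG$ is smooth whenever $\cG$ is closed under intersection. Let $\theta_W$ be the pullback to $X_\cG$ of a Fubini--Study form on $\PP(V/W)$ for which lines have area one.

\begin{theorem}\label{thm:wonderful}
If $X_\cG$ is smooth and $y_W>0$ for all $W\in\cG$, then
\[
	\cHZ\Bigl(X_\cG,\sum_{W\in\cG}y_W\theta_W\Bigr)=\sum_{W\in\cG}y_W .
\]
\end{theorem}
\begin{proof}
The form is K\"ahler, being the restriction of a product form. The projection to the factor $\PP(V)$ is a birational morphism. For each $W$, the quotient map $V\to V/W$ is a column of linear forms, and it satisfies the rank condition of Lemma~\ref{lem:linear} with $k=1$ because $\dim V/W\geq2$. Apply Theorem~\ref{thm:exact} to the pullbacks of the bundles $\cO_{\PP(V/W)}(1)$.
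\end{proof}

\begin{example}
Let $n\geq3$ and $V=\C^n/\C(1,\dots,1)$. For $I\subset[n]$ with $|I|\geq3$, let $W_I$ be the subspace on which the coordinates indexed by $I$ coincide. The resulting model is the moduli space $\overline M_{0,n+1}$ of stable pointed rational curves \cite{DP,Kapranov}, and the classes $[\theta_{W_I}]$ form a basis of its second cohomology. Theorem~\ref{thm:wonderful} thus computes the Hofer--Zehnder capacity of $\overline M_{0,n+1}$ on an open cone of K\"ahler classes.
\end{example}

\subsection{Toric manifolds}
We recall some standard facts; see \cite[Chapter~6]{CLS}. Let $P=\sum_jy_jQ_j$ be a Delzant polytope, where $y_j>0$ and the $Q_j$ are lattice polytopes. The normal fan of $P$ refines that of each $Q_j$. Hence $Q_j$ determines a line bundle $L_j$ on $M_P$, whose space of sections has a basis indexed by the lattice points of~$Q_j$. The sections indexed by the vertices generate $L_j$, and
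\begin{equation}\label{eq:toric-class}
	[\omega_P]=\sum_jy_j\,c_1(L_j).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:Minkowski}]
Since $Q_j$ has at least two lattice points, $L_j$ has two linearly independent sections, and so $r(L_j)=1$. Apply Theorem~\ref{thm:main} to~\eqref{eq:toric-class} and a general pair of points.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nestohedra}]
Singletons only translate $P$, so we discard them. If nothing is left, then $M_P$ is a point and both sides vanish. Otherwise, let $I_1,\dots,I_m$ be the maximal remaining members of~$\cB$. They are pairwise disjoint, and the dense torus of $M_P$ is $\prod_a(\C^*)^{I_a}/\C^*$.

The line bundles of the simplices $\Delta_{I_a}$ define a morphism $M_P\to\prod_a\PP(\C^{I_a})$. It is the identity on the dense torus, and hence birational. Every $I\in\cB$ with $|I|\geq2$ lies in exactly one~$I_a$. The line bundle $L_I$ of $\Delta_I$ is the pullback of $\cO(1)$ by the morphism given on the torus by the column $(z_i)_{i\in I}$. Lemma~\ref{lem:linear} yields $r(L_I)=c_1(L_I)\cdot\ell=1$. The result follows from~\eqref{eq:toric-class} and Theorem~\ref{thm:exact}.
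\end{proof}

For a matroid $\mathsf M$ on $[n+1]$, let $Q(\mathsf M)$ be the convex hull of the indicator vectors of its bases. The simplices $\Delta_I$ arise from matroids of rank one. Bundles of higher rank allow us to treat other summands.

\begin{theorem}\label{thm:matroid}
Let $\mathsf M_1,\dots,\mathsf M_s$ be matroids of positive rank on $[n+1]$, each of which is realizable over $\C$ and has two disjoint bases. Suppose that $Q(\mathsf M_1)=\Delta_{[n+1]}$ and that $P=\sum_jy_jQ(\mathsf M_j)$ is Delzant, where $y_j>0$. Then
\[
	\cHZ(M_P,\omega_P)=\sum_jy_j\rk\mathsf M_j .
\]
\end{theorem}
\begin{proof}
The first summand gives a birational morphism $M_P\to\PP^n$. Fix $j$, and let $R$ be an $(n+1)\times k$ matrix whose rows realize $\mathsf M_j$, where $k=\rk\mathsf M_j$. Put $B(z)=\operatorname{diag}(z)R$ for $z\in\C^{n+1}$.

The nonzero maximal minors of $B(z)$ are constant multiples of the monomials $\prod_{i\in F}z_i$, where $F$ runs over the bases. These are the sections of $L_j$ indexed by the vertices of $Q(\mathsf M_j)$, so they have no common zero on~$M_P$. Hence the column span of $B$ defines a morphism $f\colon M_P\to\Gr(k,\C^{n+1})$, and $E_j:=f^*S^\vee$ satisfies $\det E_j\cong L_j$.

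If $z$ and $z'$ are the indicator vectors of two disjoint bases, then $\bigl(B(z)\ B(z')\bigr)$ has rank~$2k$. By Lemma~\ref{lem:linear}, $r(E_j)=c_1(E_j)\cdot\ell=k$. We conclude by~\eqref{eq:toric-class} and Theorem~\ref{thm:exact}.
\end{proof}

\begin{remark}
The use of $E_j$ rather than its determinant is essential here, since the line bundle $L_j$ would contribute only $1$ in place of $\rk\mathsf M_j$. The same effect appears on the manifold of complete flags in $\C^e$, with the class $\sum_ky_kc_1(S_k^\vee)$, where $S_k$ is the tautological subbundle of rank~$k$. There Theorem~\ref{thm:main} gives the lower bound $\sum_ky_k\min\{k,e-k\}$, which is the exact value found by Caviedes Castro~\cite{Caviedes}.
\end{remark}

\begin{remark}\label{rem:Hirzebruch}
It is natural to ask whether the Hofer--Zehnder capacity of every toric manifold is the least area of an irreducible rational curve through two general points, as it is in the cases above. Wirtinger pairs for the toric complex structure cannot settle this question.

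To see why, let $(\theta,h)$ be a Wirtinger pair and let $C$ be a smooth rational curve. Restrict the pair to $C$ and add a small area form to~$\theta$. Lemma~\ref{lem:slow} and Proposition~\ref{prop:upper} then show that $h$ varies by at most $\int_C\theta$ on~$C$. Now consider the Hirzebruch surface $\PP(\cO\oplus\cO(4))$, with fibers of area $a$ and negative section of area~$b$. Any two points are connected by two fibers and this section, so Theorem~\ref{thm:main} gives at most $2a+b$. However, the surface is symplectomorphic to $\PP^1\times\PP^1$ with areas $a$ and $2a+b$, and its capacity is $3a+b$ by Theorem~\ref{thm:exact}.
\end{remark}

\end{document}
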